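\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\tR}{\widetilde R}
\newcommand{\tP}{\widetilde P}

\title{The basic adjoint relationship determines the stationary distribution of a constrained diffusion and its derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a nondegenerate diffusion with Lipschitz coefficients, constrained to the positive orthant, jointly with the drift-derivative of its reflection map. Dieker and Gao derived a basic adjoint relationship for the stationary distribution of this pair, and conjectured that it determines this distribution along with its boundary and jump measures. Our first main result proves the conjecture, even among signed measures and without moment assumptions. Our second main result shows that the reduced relationship, which contains no jump measures, still determines the stationary distribution among probability measures. Both statements can fail for degenerate diffusions.
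\end{abstract}

\section{Introduction}

Capacity planning in a service network calls for derivatives of steady-state performance measures with respect to the service capacities. In heavy traffic the queue lengths are modeled by a diffusion $Z$ constrained to the positive orthant, and the capacities enter through its drift. \citet{DG} attach to $Z$ a matrix-valued process $A$, the drift-derivative of the reflection map. They show that a stationary distribution $\pi$ of $(Z,A)$ satisfies a basic adjoint relationship (BAR), a linear equation which also involves boundary measures $\nu$ and jump measures $u_I$. To compute $\pi$ from this equation, one has to know that there are no other solutions. Dieker and Gao conjecture that the BAR determines $\pi$, $\nu$ and the $u_I$. They also ask whether a reduced form of it, from which the $u_I$ have been eliminated, determines $\pi$.

We have two main results, one for each question. The first, Theorem~\ref{thm:signed}, states that every solution of the BAR, signed or not, is a scalar multiple of the stationary one. We assume neither the existence nor the uniqueness of a stationary distribution, and we impose no moment conditions on it. The only hypothesis added to the setting of Dieker and Gao is that the diffusion matrix is positive definite, and an example shows that the conjecture is false if this hypothesis is simply dropped. The second result, Theorem~\ref{thm:reduced}, states that the reduced relationship determines $\pi$ among probability measures. Here nonnegativity cannot be dropped.

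The ideas behind the two proofs are different. For the first, we expand functions of $A$ in Poisson weights. This turns the BAR into a countable system of equations for measures on the orthant. In each equation the boundary measures of certain faces are absent, and we show that this absence amounts to killing $Z$ on those faces. For the second, we build a process from a given solution. The reduced relationship does not see where certain rows of $A$ start when $Z$ leaves a corner, and they could conceivably come down from infinity. We exclude this by showing that $Z$ shrinks these rows by a random factor which is not concentrated on any scale.

The BAR for $Z$ alone goes back to \citet{HW}, and its nonnegative solutions are characterized in \citet{KS} and \citet{KR}. Uniqueness among signed measures, which matters for numerical methods, was conjectured by \citet{DH}; see also \citet{DD}. It was recently proved by \citet{LZ} for reflected Brownian motion with the reflection matrices considered here. Our first step extends their theorem to state-dependent coefficients (Corollary~\ref{cor:Z}). We borrow their one-sided smoothing of the resolvent, as well as the outline of their passage from a resolvent identity to uniqueness. Where they use pathwise differentiability we use a direct coupling, which needs only Lipschitz coefficients.

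For the joint process, the closest work is \citet{LR21}. They prove existence and uniqueness of the stationary distribution for reflected Brownian motion, in more general cones and for more general perturbations, and they relate it to steady-state sensitivities. They leave a characterization through a BAR for future work. We treat the process of Dieker and Gao only. When the coefficients are state-dependent, this process differentiates the reflection map along the realized free path, and it differs from the derivative process of \citet{LR19}.

Section~\ref{sec:one} discusses the one-dimensional case, and Section~\ref{sec:prelim} contains preliminaries. The results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:exist}--\ref{sec:reduced}. The counterexamples are in the appendix.

\subsection*{Notation}
We write $M_i$ and $M^j$ for the rows and columns of a matrix $M$, and $M_I$, $M^I$, $M_I^I$ for the submatrices given by $I\subseteq\{1,\dots,J\}$. The identity matrix is $E$, a prime denotes transposition, and $\langle M,N\rangle=\tr(M'N)$. We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the entrywise $1$-norm or the total variation norm. The vector $\one$ consists of ones, and $\one_I$ is the indicator vector of $I$. Let $\mathbb M_+$ be the set of nonnegative $J\times J$ matrices and $\X=\R^J_+\times\mathbb M_+$. For $z\in\R^J_+$ put $I(z)=\{i:z_i=0\}$, and let
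\[
F_i=\{z:z_i=0\},\qquad F_I=\{z:I(z)\supseteq I\},\qquad U_I=\{z:I(z)\subseteq I\}.
\]
Thus $U_\varnothing$ is the open orthant. Positive constants $c,C$ may change from line to line.

\section{A motivating one-dimensional computation}\label{sec:one}

Let $Z$ be a one-dimensional reflected Brownian motion with drift $\theta<0$ and variance $\sigma^2$. Then $A(t)$ is the time since the last zero of $Z$, and the BAR reads
\[
\int\Bigl(\tfrac12\sigma^2\partial_z^2f+\theta\partial_zf+\partial_af\Bigr)d\pi+\nu\,\partial_zf(0,0)+\int[f(0,0)-f(0,a)]\,u(da)=0 .
\]
Taking $f=e^{-\eta a}$ and using the Laplace transform of $\pi$ from \citet[(2.5)]{DG}, we get
\[
\int(1-e^{-\eta a})\,u(da)=\frac{-2\theta\eta}{\sqrt{2\eta\sigma^2+\theta^2}-\theta},
\]
which is unbounded in $\eta$. A uniqueness theorem must therefore admit infinite jump measures.

Next take $f=\psi(z)\phi(a)$ with $\phi(0)=0$. The term with $\nu$ disappears, so the measure $\int_a\phi(a)\pi(dz,da)$ solves an adjoint equation without a reflection term. This is the equation of Brownian motion killed at zero, and it is how the BAR records that $A$ is reset at \emph{every} zero of $Z$. Section~\ref{sec:signed} makes this precise in all dimensions.

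\section{Constrained diffusions and the augmented process}\label{sec:prelim}

Throughout, $R=E-P$ and $\tR=E-\tP$, where $P$ and $\tP$ are nonnegative $J\times J$ matrices with zero diagonal and spectral radius less than one. All principal submatrices of $R$ and $\tR$ are invertible. We put
\[
v'=\one'R^{-1},\qquad w'=\one'\tR^{-1},\qquad \kappa(z)=(1+v'z)^{-1}.
\]
The entries of $v$ and $w$ are at least one.

\subsection{The constrained diffusion}
Let $\theta$ and $\sigma$ be Lipschitz functions on $\R^J_+$ with values in $\R^J$ and the $J\times d$ matrices. Except in the first example of the appendix, we assume that
\begin{equation}\label{eq:ell}
\Sigma(z)=\sigma(z)\sigma(z)'\text{ is positive definite for every }z\in\R^J_+ .
\end{equation}
The process $Z$ takes values in $\R^J_+$ and solves
\begin{equation}\label{eq:sder}
Z=X+RY,\qquad X(t)=Z(0)+\int_0^t\theta(Z)\,ds+\int_0^t\sigma(Z)\,dW,
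\end{equation}
where $Y_i$ is continuous and nondecreasing, starts at zero, and increases only when $Z_i=0$. We write $Lf=\frac12\langle\Sigma,\nabla_z^2f\rangle+\theta'\nabla_zf$ and $D_if=(R^i)'\nabla_zf$.

The reflection map $X\mapsto(Z,Y)$ is Lipschitz in the uniform norm \citep{HR}. Hence \eqref{eq:sder} has a pathwise unique solution, which is strong Markov. Gronwall's lemma and the Markov property give $\EE_z|Z(1)|\le C(1+|z|)$ and, for solutions started at $x,\tilde x$ and driven by the same $W$,
\begin{equation}\label{eq:lip}
\EE\sup_{s\le1}|(Z,Y)(s)-(\tilde Z,\tilde Y)(s)|^2\le C|x-\tilde x|^2,\qquad \EE|Z(t)-\tilde Z(t)|^2\le Ce^{Ct}|x-\tilde x|^2 .
\end{equation}

\begin{lemma}\label{lem:basic}
\textup{(a)} The time $Z$ spends on the boundary has Lebesgue measure zero.
\textup{(b)} If $Z_i(0)=0$, then almost surely $Y_i(t)>0$ for all $t>0$.
\textup{(c)} $\sup_z\EE_z\int_0^1\kappa(Z)\,dY_i<\infty$.
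\textup{(d)} $\EE_z\kappa(Z(t))^2\le e^{Ct}\kappa(z)^2$.
\end{lemma}
\begin{proof}
Part (a) follows from the occupation time formula for $Z_i$. For (b), we have $Y_i\ge -X_i$, and $X_i$ is negative at arbitrarily small times by the law of the iterated logarithm. For (c), apply It\^o's formula to $V=\log(1+v'z)$. Here $D_iV=\kappa$, the functions $LV$ and $\sigma'\nabla V$ are bounded, and $\EE_zV(Z(1))\le V(z)+C$ by Jensen's inequality. For (d), use $L\kappa^2\le C\kappa^2$ and $D_i\kappa^2\le0$.
\end{proof}

We use two standard consequences of \eqref{eq:ell}. In both, $\K\subset\R^J_+$ is compact and the constants are uniform in $0<r\le1$. A \emph{route} is a Lipschitz pair $(\gamma,y)$ on $[0,1]$ such that $\gamma$ stays in $\R^J_+$, $y(0)=0$, and $y_i$ is nondecreasing and increases only when $\gamma_i=0$.
\begin{itemize}
\item[(T)] Given $\K$ and $b,\varepsilon>0$, there is a $c>0$ such that, for every route with $\gamma(0)=z\in\K$ and Lipschitz constant at most $br$,
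\[
\PP_z\Bigl(\sup_{t\le1}|(Z,Y)(r^2t)-(\gamma,y)(t)|<\varepsilon r\Bigr)\ge c .
\]
\item[(H)] If $x\in\K$ and the closed ball $B(x,r)$ lies in $U_\varnothing$, then the exit distributions of $Z$ from this ball, for any two starting points in $B(x,r/2)$, are comparable up to a factor depending only on $\K$.
\end{itemize}
Statement (T) is the support theorem for It\^o processes with bounded, uniformly elliptic characteristics (\citealp{SV}; \citealp[Section~I.8]{Bass}), applied to the rescaled process $X$ and the path $\gamma-Ry$, combined with the Lipschitz property of the reflection map. If the route increases $y_i$ by $2\varepsilon r$ during some interval, then on the event in (T) the process visits $F_i$ during the corresponding interval. Statement (H) is Harnack's inequality \citep[Corollary~9.25]{GT}.

\subsection{The augmented process}
The augmented Skorohod problem of \citet{DG} asks for right-continuous $\mathbb M_+$-valued paths $A,B$ such that $A(t)=A(0)+tE-\tR B(t)$, the path $B$ is nondecreasing with $B(0)=0$, the row $B_i$ increases only when $Z_i=0$, and $A_i=0$ whenever $Z_i=0$. They show that the solution is unique, and that it is the left drift-derivative of the reflection map if $\tR=R$ and $A(0)=0$. Put
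\[
Q_I=E-\tR^I(\tR_I^I)^{-1}E_I,\qquad Q_\varnothing=E,\qquad Q_i=Q_{\{i\}} .
\]
This is the projection onto $\{a:a_I=0\}$ along the columns of $\tR^I$.

We represent the solution by a particle which leaves station $i$ as soon as $Z_i=0$; similar representations appear in \citet{BC} and \citet{BB}. Fix a launching time $s$. Give a sequence $i_0,\dots,i_n$ the weight $\prod_{l<n}\tP_{i_{l+1}}^{i_l}$ and the hopping times $t_0=s$, $t_{l+1}=\inf\{t\ge t_l:Z_{i_l}(t)=0\}$. Among the sequences from $j$ to $k$, let $M_k^j(s,t)$ be the total weight of those with $t_n\le t<t_{n+1}$, and $N_k^j(s,t)$ that of those with $t_{n+1}\le t$. Both sums are dominated by $(\tR^{-1})_k^j$. Counting arrivals gives $M+N=E+\tP N$, and restarting the particle at time $r\in[s,t]$ gives the second identity in
\begin{equation}\label{eq:M}
M(s,t)=E-\tR N(s,t),\qquad M(s,t)=M(r,t)M(s,r).
\end{equation}
Row $k$ of $M(s,t)$ vanishes if $Z_k(t)=0$. Since $w'M=w'-\one'N$, we also have the following, with $\rho=1-1/\max_kw_k$.
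\begin{itemize}
\item[(M1)] $M\ge0$ and $w'M\le w'$. If $Z$ visits $F_j$ during $[s,t]$, then $w'M^j(s,t)\le\rho w_j$.
\item[(M2)] If $Z\in U_I$ on $[s,t]$, then $Q_IM(s,t)=Q_I$ and $M^j(s,t)=E^j$ for $j\notin I$. If in addition $Z(t)\in F_I$, then $M(s,t)=Q_I$.
\end{itemize}
In particular $Q_I\ge0$. For $(Z(0),a)\in\X$ we define
\[
A(t)=M(0,t)a+\int_0^tM(r,t)\,dr,\qquad\text{so that } A(0)=Q_{I(Z(0))}a .
\]
Together with $B(t)=N(0,t)A(0)+\int_0^tN(r,t)\,dr$, this solves the augmented Skorohod problem. By \eqref{eq:M},
\begin{equation}\label{eq:flow}
A(t)=M(s,t)A(s)+\int_s^tM(r,t)\,dr\qquad(s\le t),
\end{equation}
so $(Z,A)$ is strong Markov. The next lemma is a form of the boundary jitter property of \citet{LR19}.

\begin{lemma}\label{lem:jump}
Almost surely, $B$ is the sum of its jumps, and every excursion of $Z_i$ from zero ends at a point with $I(Z)=\{i\}$. At each jump time $t$ we have $I(Z(t))=\{i\}$ and $A(t)=Q_iA(t-)$ for some $i$.
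\end{lemma}
\begin{proof}
Start $Z$ with $Z_i>0$, and fix $k\neq i$ and a compact set $\K$. Suppose $Z_i+Z_k$ first reaches a small dyadic level $r$ at a point of $\K$. By (T), the process then has probability at least $c$ of hitting $F_i$ before $Z_i+Z_k$ falls to $r/2$: raise the $k$th coordinate, then lower the $i$th and push. Hence almost surely $Z$ does not first hit $F_i$ at a point of $F_k$. Applying this from all rational times proves the claim about excursions.

Consider a particle launched at a station $j$ with $Z_j>0$. As $\tP$ has zero diagonal, induction shows that all its hopping times are ends of excursions (the initial stretch included), and these form a countable set. By Lemma~\ref{lem:basic}(a), such particles account for all of $B$. Finally, at such a time only $B_i$ jumps and $A_i$ becomes zero.
\end{proof}

Put $Tf=Lf+\sum_j\partial f/\partial a_j^j$. By Lemma~\ref{lem:jump} and It\^o's formula, for $f\in C^2(\X)$ the process
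\begin{equation}\label{eq:ito}
f(Z,A)(t)-\int_0^tTf(Z,A)\,ds-\sum_i\int_0^tD_if(Z,A)\,dY_i-\sum_{0<s\le t}\bigl[f(Z(s),A(s))-f(Z(s),A(s-))\bigr]
\end{equation}
is a continuous local martingale.

\section{Main results}\label{sec:main}

\subsection{Solutions of the basic adjoint relationship}
Let $\mathcal C$ be the set of $f\in C^2(\X)$ which vanish for large $|z|$ and are bounded along with their first and second derivatives.

\begin{definition}
A triple $(\pi,\nu,u)$ of signed measures is \emph{admissible} if
\begin{enumerate}
\item[(1)] $\pi$ is a finite signed measure on $\X$;
\item[(2)] for each $i$, $\nu_i$ is carried by $\{z_i=0,\ a_i=0\}$ and $\int\kappa\,d|\nu_i|<\infty$;
\item[(3)] for each $I\ne\varnothing$, $u_I$ is carried by $\{I(z)=I,\ a_I\ne0\}$ and $\int(\|a_I\|\wedge1)\,d|u_I|<\infty$.
\end{enumerate}
In (2) and (3) we mean that the measure times its weight is a finite signed measure. The triple \emph{solves the BAR} if, for all $f\in\mathcal C$,
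\begin{equation}\label{eq:bar}
\int Tf\,d\pi+\sum_i\int D_if\,d\nu_i+\sum_{I\neq\varnothing}\int[f(z,Q_Ia)-f(z,a)]\,du_I=0 .
\end{equation}
\end{definition}

This is the equation in Theorem~3 of \citet{DG}, with fewer test functions and weaker integrability requirements. The equation does not see mass of $u_I$ on $\{a_I=0\}$, which is why (3) excludes it. For a stationary version of $(Z,A)$ with marginal $\pi^*$, put
\begin{align*}
\nu_i^*(\cdot)&=\EE\int_0^1 1\{(Z,A)\in\cdot\}\,dY_i,\\
u_I^*(\cdot)&=\EE\sum_{0<s\le1}1\{I(Z(s))=I,\ A(s)\ne A(s-),\ (Z(s),A(s-))\in\cdot\}.
\end{align*}
We first remove the hypotheses under which Dieker and Gao derive the BAR.

\begin{theorem}\label{thm:exist}
The process $(Z,A)$ has a stationary distribution if and only if $Z$ has one. In that case it is unique, and it is the law $\pi^*$ of $\bigl(Z(0),\int_{-\infty}^0M(s,0)\,ds\bigr)$ for a two-sided stationary version of $Z$. The triple $(\pi^*,\nu^*,u^*)$ is admissible and solves the BAR. Moreover, $u_I^*=0$ for $|I|\ge2$, while each $u^*_{\{i\}}$ has infinite mass and $\int\|a_i\|\,du^*_{\{i\}}<\infty$.
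\end{theorem}

The jump measures are called finite in the statement of Theorem~3 of \citet{DG}. They should be read as $\sigma$-finite, as in Section~6.3 of that paper. Our first main result is the converse of Theorem~\ref{thm:exist}.

\begin{theorem}[Uniqueness of signed solutions]\label{thm:signed}
If $Z$ has a stationary distribution, then the admissible triples solving the BAR are exactly the real multiples of $(\pi^*,\nu^*,u^*)$. Otherwise the zero triple is the only one.
\end{theorem}

The proof also gives the following extension of the uniqueness theorem of \citet{LZ}.

\begin{corollary}\label{cor:Z}
Let $p$ and $q_i$ be finite signed measures on $\R^J_+$ and $F_i$, respectively, such that $\int Lf\,dp+\sum_i\int D_if\,dq_i=0$ for all $f\in C_c^2(\R^J_+)$. Then $(p,q)$ is zero or a multiple of the $z$-marginal of $(\pi^*,\nu^*)$.
\end{corollary}

\subsection{The reduced relationship}
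Call $f$ \emph{compatible} if $f(z,Q_Ia)=f(z,a)$ for all $I$ and all $z\in F_I$. For such $f$ the jump term in \eqref{eq:bar} vanishes, which leaves
\begin{equation}\label{eq:red}
\int Tf\,d\pi+\sum_i\int D_if\,d\nu_i=0 .
\end{equation}
Corollary~1 of \citet{DG} asserts \eqref{eq:red} for all functions of the form
\[
Of(z,a)=\sum_I\sum_{S\subseteq I^c}(-1)^{|S|}f(\Pi_{S\cup I}z,Q_Ia),
\]
where $\Pi_S$ sets the coordinates in $S$ to zero. Their equations BAR$_I$ are the individual terms of the outer sum. If $f$ is compatible, then $Of(z,a)=\sum_Kf(\Pi_Kz,a)\sum_{S\subseteq K}(-1)^{|S|}=f(z,a)$. Our second main result therefore shows that these equations characterize $\pi^*$.

\begin{theorem}[Uniqueness for the reduced relationship]\label{thm:reduced}
Let $\pi$ be a probability measure on $\X$, and let $\nu_1,\dots,\nu_J$ be nonnegative measures satisfying \textup{(2)}. If \eqref{eq:red} holds for all compatible $f\in\mathcal C$, then $\pi$ is the stationary distribution of $(Z,A)$.
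\end{theorem}

The appendix shows that Theorems~\ref{thm:signed} and~\ref{thm:reduced} fail without \eqref{eq:ell}, and that Theorem~\ref{thm:reduced} has no signed analog for $J\ge3$. We have not determined the weakest form of \eqref{eq:ell} that suffices.

\section{The stationary triple and proof of Theorem~\ref{thm:exist}}\label{sec:exist}

We repeatedly use the fact that if a finite signed measure is invariant for a Markov kernel, then so are its positive and negative parts.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Fix a closed ball in $U_\varnothing$. By (T) and (H), every stationary distribution of $Z$ dominates, in the sense of absolute continuity, the discounted occupation measure of $Z$ started from the exit distribution of this ball, as seen from its center. So no two stationary distributions are mutually singular, and hence there is at most one.

Suppose there is one. The two-sided stationary process is then ergodic, and by (T) it visits all faces within a unit of time with positive probability. By the ergodic theorem, $[s,0]$ contains at least $c|s|$ disjoint intervals in which all faces are visited, for all large $-s$. By (M1), $M(s,0)$ almost surely decays exponentially as $s\to-\infty$. Thus $A(t)=\int_{-\infty}^tM(s,t)\,ds$ is finite and satisfies \eqref{eq:flow}, and $(Z,A)$ is stationary.

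Conversely, the $z$-marginal of any stationary distribution of $(Z,A)$ is stationary for $Z$. Under such a distribution, $M(0,t)A(0)\to0$ in probability, while $(Z(t),\int_0^tM(s,t)\,ds)$ has the law of $(Z(0),\int_{-t}^0M(s,0)\,ds)$. Letting $t\to\infty$ proves uniqueness.

Lemma~\ref{lem:basic}(c) shows that $\nu^*$ satisfies (2). Put $S=w'A\one$, so that $S(1)-S(0)=w'\one-\|B(1)\|$. The variables $w'\one-[S(1)\wedge k-S(0)\wedge k]$ are nonnegative, have mean $w'\one$, and converge to $\|B(1)\|$ as $k\to\infty$. Hence $\EE\|B(1)\|\le w'\one$ by Fatou's lemma. By Lemma~\ref{lem:jump}, $u_I^*=0$ for $|I|\ge2$, and a jump on $F_i$ increases $B_i$ by $A_i(t-)$. This gives $\int\|a_i\|\,du^*_{\{i\}}<\infty$, and taking expectations in \eqref{eq:ito} gives \eqref{eq:bar}.

Finally, $Y_i(1)>0$ with positive probability by (T). On this event the zero set of $Z_i$ in $[0,1]$ is uncountable and Lebesgue null, so $Z_i$ completes infinitely many excursions. At the end of each, $A_i^i(t-)$ is at least its length, so $A$ jumps. Hence $u^*_{\{i\}}$ is infinite.
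\end{proof}

\section{Signed solutions and proof of Theorem~\ref{thm:signed}}\label{sec:signed}

\subsection{The adjoint resolvent equation for $Z$}
Let $\lambda$ be large compared with the constants in \eqref{eq:lip} and Lemma~\ref{lem:basic}(d). Define the kernels
\[
Gh(z)=\EE_z\int_0^\infty e^{-\lambda t}h(Z(t))\,dt,\qquad G_ih(z)=\EE_z\int_0^\infty e^{-\lambda t}h(Z(t))\,dY_i(t).
\]
By Lemma~\ref{lem:basic}(c), $G_i\kappa$ is bounded.

\begin{lemma}\label{lem:res}
For $h\in C_c^\infty(\R^J)$, the function $g=Gh$ is bounded and Lipschitz. In $U_\varnothing$ it is $C^2$, with $(\lambda-L)g=h$ and $|\nabla g|\le C\kappa$. If $z\in F_i$ and $y,\tilde y\in\R^J_+$ differ by a multiple of $R^i$, then
\begin{equation}\label{eq:neu}
g(z+\eps y)-g(z+\eps\tilde y)=o(\eps)\qquad(\eps\downarrow0).
\end{equation}
\end{lemma}
\begin{proof}
We have $|h(x)-h(\tilde x)|\le C|x-\tilde x|(\kappa(x)+\kappa(\tilde x))$. The same bound holds for $g$ by \eqref{eq:lip}, Lemma~\ref{lem:basic}(d) and the Cauchy--Schwarz inequality. In an interior ball, It\^o's formula identifies $g$ with the classical solution of the Dirichlet problem for $(\lambda-L)g=h$ \citep[Theorem~6.13]{GT}.

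To prove \eqref{eq:neu}, write $y-\tilde y=bR^i$ and $I=I(z)$. Let $Z,\tilde Z,Z^0$ start from $z+\eps y$, $z+\eps\tilde y$, $z$, all driven by $W$. Let $(\hat Z,\hat Y)$ be the image of $X-\eps bR^i$ under the reflection map, where $X$ is the free process of $Z$. Fix $\delta\in(0,1]$. The Lipschitz property and \eqref{eq:lip} give $\EE|\hat Z(\delta)-\tilde Z(\delta)|\le C\eps\sqrt\delta$. Also
\[
Z-\hat Z=R\xi,\qquad \xi=\eps bE^i+Y-\hat Y,\qquad\sup_t|\xi(t)|\le C\eps .
\]

Let $\mathcal E$ be the event that $Z^0\in U_I$ on $[0,\delta]$, and fix $k\ge1$. By Lemma~\ref{lem:basic}(b) there are random times $0<t_0<\dots<t_k=\delta$ such that every $Y^0_j$, $j\in I$, increases on every $[t_{l-1},t_l]$. Both $(Z,Y)$ and $(\hat Z,\hat Y)$ converge to $(Z^0,Y^0)$ uniformly on $[0,\delta]$ in probability. So on $\mathcal E$, outside an event of vanishing probability, $Z$ and $\hat Z$ stay in $U_I$ and visit every $F_j$, $j\in I$, during each of these intervals.

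In that case $\xi_j=0$ for $j\notin I$. Let $m_l$ be the vector with entries $\sup_{[t_l,\delta]}|\xi_j|$. For $j\in I$ and $t\in[t_l,\delta]$, let $r\in[t_{l-1},t]$ be the last zero of $Z_j$ up to time $t$. Since $Y_j$ is constant on $[r,t]$,
\[
\xi_j(t)\le \xi_j(r)=(P\xi(r))_j-\hat Z_j(r)\le(Pm_{l-1})_j .
\]
The same bound holds for $-\xi_j(t)$ by symmetry, so $m_k\le P^km_0$. As $k$ is arbitrary, we get $\limsup_{\eps\downarrow0}\eps^{-1}\EE|Z(\delta)-\hat Z(\delta)|\le C\,\PP(\mathcal E^c)$. By the Markov property at time $\delta$,
\[
\limsup_{\eps\downarrow0}\eps^{-1}|g(z+\eps y)-g(z+\eps\tilde y)|\le C\bigl(\sqrt\delta+\PP(\mathcal E^c)\bigr),
\]
and the right-hand side tends to zero with $\delta$.
\end{proof}

\begin{proposition}\label{prop:Z}
Let $p,\mu$ be finite signed measures on $\R^J_+$, and let $q_i$ be signed measures on $F_i$ with $\int\kappa\,d|q_i|<\infty$. Suppose that
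\begin{equation}\label{eq:inh}
\int(\lambda-L)f\,dp-\sum_i\int D_if\,dq_i=\int f\,d\mu\qquad\text{for all }f\in C_c^2(\R^J_+).
\end{equation}
Then $p$ does not charge the boundary, $p=\mu G$, and $q_i=\mu G_i$ for all $i$.
\end{proposition}
\begin{proof}
Fix $\chi\in C_c^\infty(\R)$ with $\chi(x)=x$ near zero. Insert $f=\eps^2\chi(z_i/\eps)^2\psi(z)$ with $\psi\in C_c^2$. As $\eps\downarrow0$ we obtain $\int_{F_i}\Sigma_{ii}\psi\,dp=0$, so $|p|(F_i)=0$.

By It\^o's formula, $(\mu G,\mu G_i)$ solves \eqref{eq:inh}, so we may assume $\mu=0$. Using cutoffs $\psi(z/k)$ and the linear growth of $\theta$ and $\sigma$, we extend \eqref{eq:inh} to all $f\in C^2(\R^J_+)$ for which $f$, $\nabla f/\kappa$ and $Lf$ are bounded.

Let $g=Gh$ be as in Lemma~\ref{lem:res}. Following \citet{LZ}, choose a smooth probability density $\varrho$ supported in $(1,2)^J$ and put $g_\eps(z)=\int g(z+\eps y)\varrho(y)\,dy$. Then $g_\eps$ is smooth on $\R^J_+$ and $|\nabla g_\eps|\le C\kappa$. We next bound the commutator $Lg_\eps-(Lg)_\eps$, in the manner of \citet{DL}. Its first-order part is $O(\eps)$ uniformly. Its second-order part is one half of the sum over $j,k$ of
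\begin{multline*}
\int[\Sigma_{jk}(z)-\Sigma_{jk}(z+\eps y)]\,\partial_{jk}g(z+\eps y)\varrho(y)\,dy\\
=-\int\partial_kg(z+\eps y)\,\partial_{y_j}\Bigl[\frac{\Sigma_{jk}(z)-\Sigma_{jk}(z+\eps y)}{\eps}\varrho(y)\Bigr]dy .
\end{multline*}
The right-hand side is bounded uniformly in $z$ and $\eps\le1$, because $|\nabla g|\le C\kappa$ and the Lipschitz constant of $\Sigma$ near $z$ is at most $C/\kappa(z)$. The left-hand side tends to zero for $z\in U_\varnothing$. Hence $(\lambda-L)g_\eps\to h$ boundedly and $|p|$-almost everywhere.

For $z\in F_i$, integration by parts gives
\[
D_ig_\eps(z)=-\int\frac{g(z+\eps y)-g(z)}{\eps}\,D_i\varrho(y)\,dy .
\]
The difference quotients are uniformly Lipschitz in $y$, and by \eqref{eq:neu} each of their limit points is constant in the direction $R^i$. So $D_ig_\eps(z)\to0$. Inserting $g_\eps$ in \eqref{eq:inh} and using dominated convergence, we find $\int h\,dp=0$. Thus $p=0$.

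Finally, insert $f=\eps\chi(z_k/\eps)\psi(z)$ and let $\eps\downarrow0$. This shows that $\sum_iR_k^iq_i$ vanishes on $F_k$. On the set $\{I(z)=I\}$, the measures $q_i$ with $i\notin I$ have no mass, so $R_I^Iq_I=0$ there. Since $R_I^I$ is invertible, $q=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Z}]
Proposition~\ref{prop:Z} with $\mu=\lambda p$ gives $p=\lambda pG$ and $q_i=\lambda pG_i$ for all large $\lambda$. By uniqueness of Laplace transforms $p$ is invariant, so it is zero or a multiple of the stationary distribution of $Z$. For the latter distribution, $\lambda pG_i$ is the $z$-marginal of $\nu_i^*$ by stationarity.
\end{proof}

\subsection{Vanishing boundary measures}
The next lemma turns the absence of a boundary measure into a Dirichlet condition. Its proof is the classical uniqueness of charges for the trace of $Z$ on the boundary. For $K\subseteq\{1,\dots,J\}$, let $\tau_K=\inf\{t\ge0:Z(t)\in\bigcup_{i\in K}F_i\}$, with $\tau_\varnothing=\infty$.

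\begin{lemma}\label{lem:kill}
In the setting of Proposition~\ref{prop:Z}, suppose that $q_i=0$ for all $i\in K$. If $g$ and $k$ are bounded Borel functions with
\begin{equation}\label{eq:mixed}
g(z)=\EE_z\Bigl[\int_0^{\tau_K}e^{-\lambda t}k(Z(t))\,dt+e^{-\lambda\tau_K}g(Z(\tau_K))\Bigr]\qquad(z\in\R^J_+),
\end{equation}
then $\int g\,d\mu=\int k\,dp$.
\end{lemma}
\begin{proof}
Write \eqref{eq:mixed} as $g=G^0k+\mathsf Hg$, which defines the kernels $G^0$ and $\mathsf H$. Since $p=\mu G=\mu G^0+\mu\mathsf HG$, it suffices to prove that $\eta=\mu\mathsf H$ is zero. Put
\[
\Theta(t)=\sum_{i\in K}\int_0^t\kappa(Z)\,dY_i,\qquad V^bf(z)=\EE_z\int_0^\infty e^{-\lambda t-b\Theta(t)}f(Z(t))\,d\Theta(t)\quad(b\ge0).
\]
These kernels are bounded. As $\Theta(\tau_K)=0$, we have $V^0=\mathsf HV^0$, and so $\eta V^0=\mu V^0=\sum_{i\in K}\kappa q_i=0$. The resolvent identity $V^b=V^0-bV^0V^b$ now gives $\eta V^b=0$ for all $b$. The measure $\eta$ is carried by $\bigcup_{i\in K}F_i$. From every point of this set $\Theta$ increases immediately, by Lemma~\ref{lem:basic}(b). So $bV^bf\to f$ boundedly on this set as $b\to\infty$, for every bounded continuous $f$. Hence $\eta=0$.
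\end{proof}

\subsection{The Poisson expansion}
For a $J\times J$ matrix $n$ of nonnegative integers and $x\in\mathbb M_+$, write $x^n=\prod_{k,j}(x_k^j)^{n_k^j}$ and
\[
\phi_n(a)=\prod_{k,j}e^{-w_ka_k^j}\frac{(w_ka_k^j)^{n_k^j}}{n_k^j!}.
\]
Set $\phi_n=0$ if $n$ has a negative entry, and let $e_j$ be the matrix whose only nonzero entry is a one in position $(j,j)$. Then $\sum_n\phi_n=1$ and $\sum_n|\nabla\phi_n|\le C$, and $T\phi_n=\sum_jw_j(\phi_{n-e_j}-\phi_n)$. The key property is that $\phi_n$ vanishes on $\{a_i=0\}$ for every $i$ in $K(n)=\{i:n_i\ne0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Let $(\pi,\nu,u)$ be an admissible solution.

\emph{Step 1: a system on the orthant.} Let $p_n$ and $q_{i,n}$ be the $z$-marginals of $\phi_n\pi$ and $\phi_n\nu_i$. Put
\[
\mu_n(dz)=\lambda p_n(dz)+\sum_jw_j(p_{n-e_j}-p_n)(dz)+\sum_I\int_a[\phi_n(Q_Ia)-\phi_n(a)]\,u_I(dz,da).
\]
Since $\sum_n|\phi_n(Q_Ia)-\phi_n(a)|\le C(\|a_I\|\wedge1)$, we have $\sum_n(\|p_n\|+\|\mu_n\|)<\infty$. The BAR for $f(z)\phi_n(a)$ says that $(p_n,q_{\cdot,n},\mu_n)$ satisfies \eqref{eq:inh}. By (2), $q_{i,n}=0$ for $i\in K(n)$.

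\emph{Step 2: the resolvent of $(Z,A)$.} Fix a bounded continuous $h$ on $\R^J_+$ and a matrix $\alpha$ with $0\le\alpha_k^j\le w_k$. Put
\[
f_0(z,a)=h(z)e^{-\langle\alpha,a\rangle},\qquad g(z,a)=\EE_{z,a}\int_0^\infty e^{-\lambda t}f_0(Z(t),A(t))\,dt .
\]
Define $x(s,t)$ by $x_k^j(s,t)=1-(M(s,t)'\alpha)_k^j/w_k$. Its entries lie in $[0,1]$ by (M1). Let $\bar x$ be the same matrix with $E$ in place of $M(s,t)$, and put
\[
\mathsf e(s,t)=\exp\Bigl(-\int_s^t\sum_jw_j\bigl(1-x_j^j(r,t)\bigr)\,dr\Bigr).
\]
The generating function of the Poisson distribution gives $e^{-\langle\alpha,A(t)\rangle}=\sum_n\phi_n(a)\,x(0,t)^n\,\mathsf e(0,t)$. Hence $f_0=\sum_n\bar x^nh\,\phi_n$ and $g=\sum_ng_n\phi_n$, where the functions
\[
g_n(z)=\EE_z\int_0^\infty e^{-\lambda t}h(Z(t))\,x(0,t)^n\,\mathsf e(0,t)\,dt
\]
are bounded uniformly in $n$.

Write $\tau=\tau_{K(n)}$. A particle at a station in $K(n)$ does not move before $\tau$. So $x(s,t)^n$ is constant in $s\in[0,\tau\wedge t]$, and it equals $\bar x^n$ if $t<\tau$. Differentiating $\mathsf e(s,t)$ in $s$, we obtain
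\[
x(0,t)^n\mathsf e(0,t)=x(\tau\wedge t,t)^n\mathsf e(\tau\wedge t,t)+\sum_jw_j\int_0^{\tau\wedge t}\bigl[x(s,t)^{n+e_j}-x(s,t)^n\bigr]\mathsf e(s,t)\,ds .
\]
Multiply by $e^{-\lambda t}h(Z(t))$, integrate over $t$, and apply the Markov property at $s$ and at $\tau$. This shows that $g_n$ satisfies \eqref{eq:mixed} with $K=K(n)$ and
\[
k_n=\bar x^nh+\sum_jw_j(g_{n+e_j}-g_n).
\]

\emph{Step 3: invariance.} Lemma~\ref{lem:kill} gives $\int g_n\,d\mu_n=\int k_n\,dp_n$. We sum over $n$. All series converge absolutely, and the terms containing $w_j$ cancel after a shift of the index. What remains is
\[
\lambda\int g\,d\pi+\sum_I\int[g(z,Q_Ia)-g(z,a)]\,du_I=\int f_0\,d\pi .
\]
The jump terms vanish, since $M(0,t)Q_I=M(0,t)$ when $I(Z(0))=I$. The resulting identity holds for all large $\lambda$, and the functions $f_0$ determine finite signed measures on $\X$. By uniqueness of Laplace transforms and right-continuity in $t$, the measure $\pi$ is invariant for $(Z,A)$. By Theorem~\ref{thm:exist}, applied to its positive and negative parts, $\pi$ is a multiple of $\pi^*$, and it is zero if $Z$ has no stationary distribution.

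\emph{Step 4: the remaining measures.} After subtracting a multiple of the stationary triple, we may assume $\pi=0$. Insert $f=\eps\chi(z_k/\eps)\psi(z,a)$ with $\psi\in\mathcal C$ in \eqref{eq:bar}. The jump terms are $O(\eps)$, so the last paragraph of the proof of Proposition~\ref{prop:Z} gives $\nu=0$. Now take $f=\psi(z)\phi(a)$. The sets $\{I(z)=I\}$ are disjoint, so for each $I$ the measure $\int_a[\phi(Q_Ia)-\phi(a)]\,u_I(dz,da)$ vanishes. Choosing $\phi$ with compact support in $\{a_I\ne0\}$ shows that $u_I=0$.
\end{proof}

\section{The reduced relationship and proof of Theorem~\ref{thm:reduced}}\label{sec:reduced}

Throughout this section $\varphi(x)=1-e^{-x}$, applied entrywise to matrices.

\subsection{Constructing a process from a solution}
We use the following case of the superposition principle \citep[Theorem~1.1]{BRS}. Let $\mathcal L=\frac12\langle\mathsf a,\nabla^2\rangle+\mathsf b'\nabla$ have locally bounded Borel coefficients on a Euclidean space, with $\mathsf a$ nonnegative definite and $\|\mathsf a(x)\|+|\mathsf b(x)'x|\le C(1+|x|^2)$. Suppose that a probability measure annihilates $\mathcal L\Psi$ for all $\Psi\in C_c^\infty$. Then the martingale problem for $\mathcal L$ has a continuous solution on $[0,1]$ whose one-dimensional marginals all equal this measure. The time change used below to accommodate the boundary measures is a device familiar from constrained martingale problems; see \citet{KS}.

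\begin{lemma}\label{lem:construct}
Under the hypotheses of Theorem~\ref{thm:reduced}, there exist a filtration, a solution $Z$ of \eqref{eq:sder} with respect to it, a progressively measurable $\mathbb M_+$-valued process $A$, and a stopping time $\zeta\le1$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $A_i(t)=0$ whenever $Z_i(t)=0$.
\item[\textup{(ii)}] For each $I$, $Q_IA(t)-tQ_I$ is constant on every interval on which $Z\in U_I$.
\item[\textup{(iii)}] For $f=\varphi(bz_i)\varphi(a_i^j)$ with $b>0$, the process $f(Z,A)-\int Tf(Z,A)\,dt$ is a continuous martingale from any stopping time until $Z$ leaves a given compact subset of $U_{\{i\}}$, locally in time.
\item[\textup{(iv)}] $(Z,A)(0)$ and $(Z,A)(\zeta)$ have the same law, and $\EE\int_0^\zeta1\{(Z,A)\in\cdot\}\,dt$ is a positive multiple of $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Functions of $z$ alone are compatible, so $\pi$ is carried by $\{z\in U_\varnothing\}$, by the first paragraph of the proof of Proposition~\ref{prop:Z}. Define
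\[
\iota(z,a)=\bigl(z,(\Xi_I)_I\bigr),\qquad \Xi_I=\varphi(Q_Ia)\prod_{k\notin I}\varphi(z_k),
\]
where $I$ runs over all subsets of $\{1,\dots,J\}$. Each $\Xi_I$ is compatible, since $Q_IQ_K=Q_I$ for $K\subseteq I$, and it is bounded along with its derivatives. The map $\iota$ is injective on $\{z\in U_\varnothing\}$.

Let $m$ be the image under $\iota$ of the finite measure $\pi+\sum_i\kappa\nu_i$. Let $\mathcal L\Psi$ be the density, with respect to $m$, of the image of $T(\Psi\circ\iota)\,\pi+\sum_iD_i(\Psi\circ\iota)\,\nu_i$. By the chain rule, $\mathcal L$ is a second-order operator. It agrees with $T$ over the open orthant, and it is of first order over the boundary. Its coefficients are $O(1+|z|^2)$, and the drift of $z$ is $O(1+|z|)$. Since the $\Xi_I$ are bounded, the growth condition above holds. By \eqref{eq:red}, $\int\mathcal L\Psi\,dm=0$ for $\Psi\in C_c^\infty$. We obtain a continuous solution $\xi=(Z,(\Xi_I)_I)$ of the martingale problem on $[0,1]$, with marginals $m/\|m\|$.

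Put $\mathsf t(s)=\int_0^s1\{Z\in U_\varnothing\}\,dr$. Then $Z-\int\theta(Z)\,d\mathsf t-RY$ is a local martingale with bracket $\int\Sigma(Z)\,d\mathsf t$. Here $Y_i=\int\beta_i(\xi)\,dr$, where $\beta_i$ is the density of the image of $\nu_i$ with respect to $m$. Thus $\beta_i=0$ off $F_i$, and $\sum_i\beta_i=1/\kappa$ over the boundary. If $\mathsf t$ were constant on an interval, then $\dot Z=R\beta$ there. At almost every time in this interval with $I(Z)=I$ we would have $0=\dot Z_I=R_I^I\beta_I$, and so $\beta=0$, a contradiction. Hence $\mathsf t$ is strictly increasing. From now on we use it as the clock, and we put $\zeta=\mathsf t(1)$. On an extension of the probability space, $Z$ solves \eqref{eq:sder} on $[0,\zeta]$.

For $z\in U_I$, let $\Psi$ be the $(k,j)$ entry of $\Xi_I/\prod_{l\notin I}\varphi(z_l)$. This is a smooth function of $\xi$, and $\Psi\circ\iota=\varphi((Q_Ia)_k^j)$ does not depend on $z$. Therefore $\mathcal L\Psi^2=2\Psi\mathcal L\Psi$, and $\Psi(\xi)$ has no martingale part. In the new clock it solves $\dot\Psi=(1-\Psi)(Q_I)_k^j$ while $Z\in U_I$. For almost all $t$, $\xi(t)$ lies in the image of $\{z\in U_\varnothing\}$, and then $\Psi<1$. Consequently the matrix
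\[
A^{(I)}=\varphi^{-1}\Bigl(\Xi_I\Big/\prod_{l\notin I}\varphi(Z_l)\Bigr)
\]
is finite whenever $Z\in U_I$, and it is affine with slope $Q_I$ on the corresponding intervals. For $I\subseteq K$, the identity $A^{(K)}=Q_KA^{(I)}$ holds at almost all times when $Z\in U_I$, hence at all of them. Put $A(t)=A^{(I(Z(t)))}(t)$. Then (i) and (ii) hold on $[0,\zeta]$.

For $z\in U_{\{i\}}$, the function $f$ in (iii) is an entry of $\Xi_\varnothing$ times a smooth function of $z$. Over this set $\nu_i$ is the only boundary measure, and $D_if=0$ on $\{a_i=0\}$. This gives (iii) on $[0,\zeta]$. Property (iv) holds because $(Z,A)$ is a Borel function of $\xi$, and $\xi$ has constant marginals in the original clock. After time $\zeta$, continue $Z$ with an independent Brownian motion and $A$ by \eqref{eq:flow}. Properties (i)--(iii) persist by (M2) and \eqref{eq:ito}.
\end{proof}

\subsection{Anticoncentration near a corner}
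Fix $I$ with $|I|\ge2$, a compact set $\K\subset U_I$, and $\delta>0$. Put
\[
\ell(z)=\sum_{i\in I}z_i,\qquad \tau(r)=\inf\{t:\ell(Z(t))=r\},\qquad H(z)=\PP_z(\tau(\delta)<\tau(0)),
\]
and write $\bar M=M_I^I$. By (M2), these blocks multiply as in \eqref{eq:M} while $Z\in U_I$. By (T), $H>0$ on $\{0<\ell<\delta\}$.

\begin{lemma}\label{lem:anti}
There is a function $\omega$ with $\omega(r)\to0$ as $r\downarrow0$ such that, for $0<\ell(z)=r<\delta$, $y>0$, and every nonnegative matrix $x$ with $|I|$ rows,
\[
\PP_z\bigl(\tau(\delta)<\tau(0),\ Z\in\K\text{ on }[0,\tau(\delta)],\ y<\|\bar M(0,\tau(\delta))x\|\le2y\bigr)\le\omega(r)H(z).
\]
\end{lemma}
\begin{proof}
Choose $r_0$ so small that, for $z\in\K$ with $\ell(z)\le r_0$, the set $B(z,10Jr_0)\cap\R^J_+$ lies in $U_I\cap\{\ell<\delta\}$. In Steps 1 and 2, $z\in\K$, $r=\ell(z)\le r_0$ and $z^*=z+r\one_I$. The constants do not depend on $z$ or $r$.

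\emph{Step 1: $H(z)\le CH(z^*)$.} This is a Carleson estimate, and we follow the usual iteration \citep{CFMS}. For $0\le t\le t_0=r/(4J)$, let $S(t)$ be the supremum of $H$ over $B(z,t)\cap\R^J_+$. Let $z_1$ be a point of this set, let $t<t'\le t_0$, and put $b=(t'-t)/(2J)$. Applying (H) along a chain of $O(\log(r/b))$ balls centered on the ray $z_1+\R_+\one_I$ gives
\[
H\le C(r/b)^\beta H(z^*)\quad\text{on }B(z_1+b\one_I,b/4)
\]
for some constant $\beta$. By (T), with probability at least $c$, the process started at $z_1$ enters this ball before leaving $B(z,t')$. Since $B(z,t')$ does not meet $F_I$, optional stopping yields
\[
S(t)\le C\bigl(r/(t'-t)\bigr)^\beta H(z^*)+(1-c)S(t').
\]
Iterate along $t_0(1-s^n)$, $n\ge0$, where $s<1$ satisfies $s^\beta>1-c$. Since $S\le1$, the claim follows.

\emph{Step 2: two ways to cross one scale.} Let $\Lambda$ be the product of the blocks $(Q_i)_I^I$, $i\in I$, in some fixed order. By (M1), $\Lambda^k\to0$. Some pattern of zero entries occurs in infinitely many powers of $\Lambda$. We may therefore fix two powers $\Lambda_0$ and $\Lambda_1$ with
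\begin{equation}\label{eq:half}
0\le\Lambda_0\le\tfrac12\Lambda_1\quad\text{entrywise}.
\end{equation}
For $e\in\{0,1\}$ consider the following three successive legs. In the first two we apply (T) with $\varepsilon=1/(4J)$.

In the first leg, of duration $r^2$, the process follows the segment from $z$ to $z^*$. Let $\eta_1$ be the conditional law of $\bar M(0,r^2)$ given this event.

In the second leg, also of duration $r^2$, the route first moves to $z^*$. For each factor $(Q_i)_I^I$ of $\Lambda_e$ in turn, it then lowers coordinate $i$ to zero, increases $y_i$ by $r$, and returns to $z^*$. Meanwhile the other coordinates in $I$ are at least $r$. As $|I|\ge2$, the process avoids $F_I$. It visits exactly the prescribed faces in the prescribed order, so this leg contributes the matrix $\Lambda_e$. It ends in $B(z^*,r/4)$.

In the third leg, the process reaches the level $\ell=4Jr$ while staying within distance $3r/4$ of the ray $z^*+\R_+\one_I$. It does not touch the boundary. Let $\eta_2$ be the conditional law of the endpoint when this leg starts from $z^*$. By (T), and by (H) for the ball $B(z^*,r/2)$, the unnormalized law of the endpoint dominates $c\eta_2$ for every starting point in $B(z^*,r/4)$. On the support of $\eta_2$ we have $H\ge cH(z^*)\ge cH(z)$, by (H) and Step 1.

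Conditioning on $\{\tau(\delta)<\tau(0)\}$ multiplies these laws by the value of $H/H(z)$ at the endpoint. We average over $e$. It follows that the conditional law of $(\bar M(0,\tau(4Jr)),Z(\tau(4Jr)))$ dominates $c$ times the law of
\begin{equation}\label{eq:coin}
(\Lambda_e\mathsf m,\mathsf z),\qquad\text{with $\mathsf m\sim\eta_1$, $\mathsf z\sim\eta_2$ and a fair coin $e\in\{0,1\}$ independent.}
\end{equation}

\emph{Step 3: an antichain.} Now let $r$ be small, put $r_k=(4J)^kr$, and let $n$ be the largest index with $r_n\le r_0$. Conditionally on $\{\tau(\delta)<\tau(0)\}$, the positions at the times $\tau(r_0'),\dots,\tau(r_n'),\tau(\delta)$, where $r'_k=(4J)^kr$, form a Markov chain together with the blocks $\bar M$ between consecutive times. Its transitions depend only on the current position. By Step 2 we can realize this chain by splitting \citep{Num}. Each of the first $n$ steps is selected independently with probability $c$. A selected step from a position in $\K$ is drawn as in \eqref{eq:coin}.

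The coins do not affect the positions. Condition on everything except the coins, and suppose that all positions lie in $\K$ and that $k$ steps are selected. All blocks are nonnegative. By \eqref{eq:half}, changing a coin from $1$ to $0$ therefore at least halves the norm of the product of the blocks applied to $x$. So the coin vectors for which this norm lies in $(y,2y]$ form an antichain in $\{0,1\}^k$. As in \citet{Erd}, Sperner's theorem bounds their probability by $\binom{k}{\lfloor k/2\rfloor}2^{-k}\le C(1+k)^{-1/2}$. We may thus take $\omega(r)=C\,\EE(1+\mathrm{Bin}(n,c))^{-1/2}$, and $n\to\infty$ as $r\downarrow0$.
\end{proof}

\subsection{Identification of the process}

\begin{proposition}\label{prop:rigid}
The process $A$ of Lemma~\ref{lem:construct} almost surely satisfies \eqref{eq:flow} for all $s\le t$.
\end{proposition}
\begin{proof}
We prove by induction on $k$ that \eqref{eq:flow} holds on all intervals on which $|I(Z)|\le k$. For $k=0$ this is (ii). If \eqref{eq:flow} holds on two adjacent intervals, then it holds on their union. By compactness, it therefore suffices to treat an interval $[s,t]$ on which $Z$ stays in $U_I$ and visits $F_I$, where $|I|=k$.

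Let $\hat t$ be the last visit to $F_I$ up to time $t$. By (i) and (ii), $A(\hat t)=Q_IA(s)+(\hat t-s)Q_I$. By (M2) this is \eqref{eq:flow} on $[s,\hat t]$. It remains to show that the defect
\[
V(t)=A(t)-M(\hat t,t)A(\hat t)-\int_{\hat t}^tM(r,t)\,dr
\]
vanishes when $\hat t<t$. By (ii) and (M2) we have $Q_IV(t)=0$, so it is enough to show that $V_I(t)=0$. The induction hypothesis gives
\begin{equation}\label{eq:V}
V_I(t)=M_I^I(r,t)V_I(r)\qquad(\hat t<r\le t).
\end{equation}
Since $M(\hat t,r)A(\hat t)=A(\hat t)$ has zero rows in $I$, and $A\ge0$, the entries of $V_I(r)$ are at least $-C(r-\hat t)$. Letting $r\downarrow\hat t$ in \eqref{eq:V} shows that $V_I(t)\ge0$.

Below, $s_0\ge0$ is rational, $S_0$ is the first visit to $F_I$ from time $s_0$ on, and $\K$ belongs to a countable compact exhaustion of $U_I$.

\emph{The case $I=\{i\}$.} Let $\tilde A$ follow \eqref{eq:flow} from the value $A(S_0)$ at time $S_0$, and stop when $Z$ leaves $\K$. Until then, $A_i-\tilde A_i=V_i\ge0$. Let $f$ be as in (iii), with $b$ so large that $L\varphi(bz_i)\le0$ on $\K$. Then $f$ is nondecreasing in $a_i^j$, and $Tf$ is nonincreasing in $a_i^j$ over $\K$. By \eqref{eq:ito}, property (iii) also holds for $\tilde A$. Hence $f(Z,A)-f(Z,\tilde A)$ is a nonnegative continuous supermartingale starting from zero, and so it vanishes. This gives $V_i=0$ whenever $Z_i>0$. Varying $s_0$ and $\K$ covers all intervals under consideration.

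\emph{The case $|I|\ge2$.} Fix a rational $\delta>0$ and $y\in2^{\mathbb Z}$. Let $S$ be the first time after $S_0$ at which $\ell(Z)=\delta$, and put
\[
\mathcal B=\bigl\{S<\infty,\ Z\in\K\text{ on }[S_0,S],\ y<\|V_I(S)\|\le2y\bigr\}.
\]
For $r<\delta$, let $S_1<S_2<\cdots$ be the times after $S_0$ at which $\ell(Z)$ completes an upcrossing from $0$ to $r$. If $S<\infty$, then exactly one $S_n<S$ is followed by no visit to $F_I$ before $S$. Thus
\[
\sum_n\EE[H(Z(S_n));S_n<S]=\PP(S<\infty)\le1 .
\]
On $\mathcal B$, for this particular $n$, \eqref{eq:V} gives $V_I(S)=\bar M(S_n,S)V_I(S_n)$. The matrix $V_I(S_n)$ is nonnegative and known at time $S_n$. The strong Markov property of $Z$ and Lemma~\ref{lem:anti} now give $\PP(\mathcal B)\le\omega(r)$. Letting $r\downarrow0$ shows that $\PP(\mathcal B)=0$.

Suppose that $V_I(t)\ne0$. Then $V_I\ne0$ on all of $(\hat t,t]$, by \eqref{eq:V}. Choose $\delta<\ell(Z(t))$, and choose $s_0\le\hat t$ so that $Z\in U_I\cap\{\ell<\delta\}$ on $[s_0,\hat t]$. Then $S_0\le\hat t<S\le t$, so one of the countably many null events $\mathcal B$ occurs. This completes the induction.
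\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
By Proposition~\ref{prop:rigid}, the pair $(Z,A)$ of Lemma~\ref{lem:construct} is the strong Markov process of Section~\ref{sec:prelim}. Let $\lambda>0$, let $h$ be bounded and continuous on $\X$, and put $g(z,a)=\EE_{z,a}\int_0^\infty e^{-\lambda t}h(Z,A)\,dt$. Dynkin's formula at the bounded stopping time $\zeta$ gives
\[
\EE g(Z,A)(\zeta)-\EE g(Z,A)(0)=\EE\int_0^\zeta(\lambda g-h)(Z,A)\,dt .
\]
By (iv), the left-hand side is zero, and the right-hand side is a positive multiple of $\int(\lambda g-h)\,d\pi$. Hence $\pi$ is invariant for the resolvent for every $\lambda$, and so it is stationary. By Theorem~\ref{thm:exist}, $\pi=\pi^*$.
\end{proof}

\appendix
\section{Two counterexamples}

\subsection*{A degenerate diffusion}
Let $J=2$ and $R=\tR=E$. Put $x=z-\one$, $x^\perp=(-x_2,x_1)'$ and $q=|x|^2-1$, and take
\[
\theta=x^\perp-\frac{3q\,x}{1+|x|^2},\qquad\sigma=\frac{q}{\sqrt{1+|x|^2}}\,E .
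\]
These coefficients are Lipschitz. The circle $\{q=0\}$ is tangent to both faces, and on it $Z$ rotates at unit speed with $Y=0$. Off the circle $\Sigma$ is positive definite. So $Z$ spends zero time on the boundary, from every starting point.

A direct computation gives $Lq^2=-4q^2$, and $D_iq^2=-4q\le0$ on $F_i$. Hence $\EE_zq(Z(t))^2\le e^{-4t}q(z)^2$, and the only stationary distribution of $Z$ is uniform on the circle. After one turn, $A$ is diagonal and $A_i^i$ is the time since the last visit to $F_i$. Thus $(Z,A)$ has a unique stationary distribution, with compact support, and the hypotheses of Theorem~3 of \citet{DG} hold.

Now consider the periodic path on which $Z$ rotates and each $A_i^i$ grows at unit rate but is reset only at every \emph{second} visit to $F_i$. Let $\pi$ be its time average, let $\nu=0$, and let $u_{\{i\}}$ be the point mass at the state just before a reset of $A_i^i$, divided by the period. Integrating the derivative of $f$ over one period gives \eqref{eq:bar}, and hence also \eqref{eq:red}. However, $\pi$ is not stationary for $(Z,A)$, since it charges values of $A_i^i$ which exceed the duration of one turn.

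\subsection*{A signed solution of the reduced relationship}
Let $J\ge3$. Take a matrix $a^0$ whose entries are large enough that the following signed measure is carried by $\X$:
\[
\pi=\sum_{S\subseteq\{1,2,3\}}(-1)^{|S|}\,\delta_{(0,\ a^0+\sum_{l\in S}\tR^lE_1)} .
\]
It is nonzero and has total mass zero. A compatible $f$ satisfies $f(z,a+\tR^lE_1)=f(z,a)$ for $z\in F_l$, and so do its derivatives in directions tangent to $F_l$. Each term of $Tf(0,a)$ involves derivatives in at most two coordinates of $z$. It is therefore invariant under at least one of the three shifts, and it integrates to zero against $\pi$. Thus \eqref{eq:red} holds with $\nu=0$.

\end{document}
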